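\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\olF}{\overline F}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[One big jump in heavy traffic]{One big jump in heavy traffic:
a criterion for uniform asymptotics of the maximum of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^{(a)}$ be the maximum of a random walk with increments $X-a$, where $X$ is
centred, heavy-tailed and has finite variance. For a class of regular tails, Denisov and
Kugler approximated $\pr(M^{(a)}>x)$, as $a\to0$ and uniformly in $x\ge0$, by an
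exponential term plus the contribution of one big jump. We give a necessary and
sufficient condition for this approximation, with no regularity assumption and no moment
beyond the second. It follows that the approximation holds under a simple strengthening
of subexponentiality, which covers tails from the finite-variance boundary to
$e^{-x/\log x}$ and is necessary when the integrated tail is log-convex.
Subexponentiality itself is not enough, even in the class $\mathcal S^*$. We also prove
the uniform local asymptotics anticipated by Denisov and Kugler.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}
\subsection{Introduction}
Let $X,X_1,X_2,\dots$ be independent random variables with distribution function $F$.
Throughout the paper $\e X=0$, $\sigma^2=\e X^2<\infty$, and $F$ is heavy-tailed, that is,
$\e e^{\varepsilon X}=\infty$ for every $\varepsilon>0$. For $a>0$ put
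$$
S_n^{(a)}=X_1+\dots+X_n-na,\qquad M^{(a)}=\max_{n\ge0}S_n^{(a)} .
$$
We write $\olF=1-F$ and $\olF^I(x)=\int_x^\infty\olF(y)\,dy$. Stationary waiting times in
the GI/GI/1 queue and ruin probabilities in the renewal risk model are both described by
maxima of this kind.

There are two classical approximations. By Kingman \cite{K61} and Prohorov \cite{P63},
for fixed $x\ge0$,
\begin{equation}\label{kingman}
\pr(aM^{(a)}>x)\to e^{-2x/\sigma^2},\qquad a\to0 .
\end{equation}
By Pakes \cite{P75} and Veraverbeke \cite{V77}, if $a$ is fixed and the integrated tail
is subexponential, then
\begin{equation}\label{vera}
\pr(M^{(a)}>x)\sim a^{-1}\olF^I(x),\qquad x\to\infty .
\end{equation}
Under Kl\"uppelberg's condition $F\in\mathcal S^*$, which means that
$\int_0^x\olF(y)\olF(x-y)\,dy\sim2\olF(x)\int_0^\infty\olF(y)\,dy$, both $F$ and its
integrated tail are subexponential \cite{Kl88}, and \eqref{vera} has a local
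version \cite{AKKKT}. For background on these classes see \cite{FKZ}.

Formulas that connect \eqref{kingman} and \eqref{vera} were first found for the M/G/1
queue. Olvera-Cravioto, Blanchet and Glynn \cite{OBG} treated regularly varying tails.
Olvera-Cravioto and Glynn \cite{OG} and Blanchet and Lam \cite{BL} treated larger
classes, building on Rozovskii's theorem \cite{R93} for sums. For general random walks
with regularly varying tails, Kugler and Wachtel \cite{KW} extended \eqref{vera} to a
region in which $a\to0$. The closest result to ours is that of Denisov and Kugler
\cite[Theorem 1]{DK}. They assume $\e(X^+)^{2+\varepsilon}<\infty$ and
\begin{equation}\label{DKclass}
\olF(x)\sim x^{-2}e^{-g(x)},\quad g\text{ eventually increasing},\quad
g(x)/x^{\beta}\downarrow0\ \text{ for some }\beta\in(0,1),
\end{equation}
and approximate $\pr(M^{(a)}>x)$, uniformly in $x$, by an exponential term and terms
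produced by one big jump. Conditions of the type \eqref{DKclass} exclude irregular tails,
and also nearly exponential ones such as $e^{-x/\log x}$, as is pointed out in \cite{OG}.

Less is known about local probabilities. Kugler \cite{Ku} proved a local form of
\eqref{kingman} for lattice walks. Kamphorst and Zwart \cite{KZ} obtained local
heavy-tailed asymptotics for compound Poisson processes with regularly varying jumps and
vanishing drift. A local theorem uniform in $x$ is suggested and left open in
\cite[Section 1.4]{DK}.

The aim of this paper is to determine all distributions for which the uniform
approximation holds, and to prove its local version.

\subsection{Statement of main results}
For $\theta>0$ and $x\ge0$ let
$$
\Psi_\theta(x)=e^{-\theta x}+\frac{2\theta}{\sigma^2}\int_{x/3}^x(x-y)e^{-\theta(x-y)}\olF^I(y)\,dy .
$$
The approximation in question is
\begin{equation}\label{U}
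\pr(M^{(a)}>x)\sim\Psi_{\theta_a}(x)\quad\text{as }a\to0,\text{ uniformly in }x\ge0 .
\end{equation}
When $\theta\sim2a/\sigma^2$, the second term of $\Psi_\theta(x)$ is equivalent to
$a^{-1}\e[\olF^I(x-\Gamma_2);\Gamma_2\le2x/3]$. Here and below $\Gamma_n$ is a sum of $n$
independent exponential variables of rate $\theta$. So this term is \eqref{vera}
corrected by two diffusive climbs, one before the big jump and one after it.

To specify $\theta_a$, put
$$
J_\theta(x)=\frac{2\theta}{\sigma^2}\int_0^xye^{\theta y}\olF^I(y)\,dy
$$
and define $\ell(\theta)$ by $J_\theta(\ell(\theta))=1$. Since $F$ is heavy-tailed,
$\ell$ is finite, continuous and decreasing. We use the truncated Cram\'er equation
\begin{equation}\label{Cr}
\theta_a\sim\frac{2a}{\sigma^2},\qquad
\e\exp\Big\{\theta_a\Big(X\wedge\frac{\ell(\theta_a)}3-a\Big)\Big\}
=1+o\Big(\frac a{\ell(\theta_a)}\Big),\qquad a\to0 .
\end{equation}
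Let $Y_1,Y_2$ be independent, with density proportional to $\olF$ on $(0,\infty)$. Their
mean is finite because $\sigma^2<\infty$.

\begin{theorem}\label{thm.main}
Assume that
\begin{equation}\label{C}
\e[Y_1\wedge Y_2;\,Y_1+Y_2>x]\sim2\,\e[Y_1]\,\pr(Y_1>x),\qquad x\to\infty .
\end{equation}
Then \eqref{Cr} has a solution, and \eqref{U} holds for every solution.
\end{theorem}

If $Y_1$ is subexponential, the law of $Y_1\wedge Y_2$ given $Y_1+Y_2>x$ converges to that
of $Y_1$. Condition \eqref{C} then asks only that the means converge as well. Its local
counterpart is the definition of $\mathcal S^*$ with the same weight inserted.

\begin{theorem}\label{thm.local}
Assume that $F$ is not concentrated on any lattice $d\mathbb Z$ and that
\begin{equation}\label{CL}
\int_0^x\big(y\wedge(x-y)\big)\olF(y)\olF(x-y)\,dy\sim2\olF(x)\int_0^\infty y\olF(y)\,dy,
\qquad x\to\infty .
\end{equation}
Let $\theta_a$ solve \eqref{Cr} and fix $t>0$. Then, as $a\to0$ and $x\to\infty$ in an
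arbitrary manner,
$$
\pr\big(M^{(a)}\in(x,x+t]\big)\sim t\theta_a\Big(e^{-\theta_ax}
+\frac2{\sigma^2}\int_{x/3}^x(x-y)e^{-\theta_a(x-y)}\olF(y)\,dy\Big).
$$
\end{theorem}

Integration in $x$ shows that \eqref{CL} implies \eqref{C}. Both conditions are easy to check.

\begin{corollary}\label{cor.examples}
Condition \eqref{CL} holds, and hence so does \eqref{U}, in each of the following cases:
\begin{itemize}
\item[(i)] $F$ is long-tailed and $\olF(x/2)=O(\olF(x))$;
\item[(ii)] $\olF\sim e^{-g}$, where $g$ is eventually concave, $g'\to0$ and
$\int^\infty xe^{xg'(x)-g(x)}dx<\infty$;
\item[(iii)] $F$ satisfies \eqref{DKclass}.
\end{itemize}
In case \textup{(iii)}, let $x(a)$ solve $g(x)/x=2a/\sigma^2$ and let
$\theta_a\sim2a/\sigma^2$. Then $\ell(\theta_a)\sim x(a)$, and \eqref{Cr} is equivalent to
the equation $\e[e^{\theta_a(X-a)};X-a\le1/a]=1+o(a/x(a))$ used in \cite{DK}.
\end{corollary}

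Case (iii) removes the extra moment from \cite{DK}. Case (i) includes
$\olF(x)\sim x^{-2}\log^{-2}x$, and case (ii) includes $e^{-x/\log^cx}$ for all $c>0$.
When the integrated tail is log-convex, Theorem~\ref{thm.main} cannot be improved.

\begin{corollary}\label{cor.convex}
Assume that $q=\olF/\olF^I$ is eventually non-increasing. Then \eqref{U} holds for some
function $\theta_a$ if and only if \eqref{C} holds, and this is also equivalent to
\begin{equation}\label{Pit}
\int_0^xye^{yq(x)}\olF(y)\,dy\to\int_0^\infty y\olF(y)\,dy,\qquad x\to\infty .
\end{equation}
\end{corollary}

Without the factor $y$ on both sides, \eqref{Pit} is Pitman's criterion \cite{Pi} for the
subexponentiality of $Y_1$. The two conditions are not equivalent.

\begin{corollary}\label{cor.counter}
There is a centred distribution $F\in\mathcal S^*$, with all moments finite and an
eventually log-convex tail, such that \eqref{U} fails for every choice of $\theta_a$.
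\end{corollary}

\subsection{A necessary and sufficient condition}
Theorem~\ref{thm.main} and the last two corollaries come from the following result, which
uses nothing beyond our standing assumptions. In it $\Gamma_3$ is independent of $Y_1,Y_2$.

\begin{theorem}\label{thm.crit}
There is a function $\theta_a>0$ for which \eqref{U} holds if and only if, as
$\theta\downarrow0$,
\begin{gather}
J_\theta(\ell(\theta)/3)\to0,\tag{A}\label{A}\\
\sup_{x\ge0}\frac{\pr\big(Y_1+Y_2+\Gamma_3>x,\ Y_1\wedge Y_2>\ell(\theta)/3\big)}
{\theta^2\,\Psi_\theta(x)}\to0 .\tag{B}\label{B}
\end{gather}
In this case \eqref{Cr} has a solution, and \eqref{U} holds for a given function
$\theta_a$ if and only if this function satisfies \eqref{Cr}.
\end{theorem}

Condition \eqref{A} ensures that exponential tilting leaves the mean of the truncated
ladder height asymptotically unchanged. Condition \eqref{B} makes two big jumps
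negligible. Neither involves $a$, and the left tail of $F$ enters them only through
$\sigma^2$. The theorem also shows that the precision in \eqref{Cr} cannot be relaxed.

\subsection{Further discussion}
The proof in \cite{DK} uses sub- and supermartingales. We work with ladder heights, as
Blanchet and Lam \cite{BL} do for geometric sums. This route is proposed in
\cite[Section 1.4]{DK}, together with the guess that the truncated Cram\'er equations for
the increments and for the ladder heights have the same solutions. Lemma~\ref{lem.cramer}
proves a form of that guess. Separating big jumps and tilting the remaining ones is a
standard device, see \cite{R93,DDS}, and our bound on three or more big jumps is modelled
on Kesten's bound \cite{FKZ}. Unlike \cite{BL,OG}, we need no large deviation theorem for
sums. Its place is taken by an elementary inequality (Lemma~\ref{lem.absorb}), which
absorbs errors of order $o(1/\ell)$ in the exponent. Necessity comes from an integrated
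renewal equation (Lemma~\ref{lem.nec}).

We do not give a replacement for \eqref{U} when \eqref{A} or \eqref{B} fails. For the
local theorem we prove sufficiency only.

\subsection{Organisation of the paper}
Section~\ref{sec.crit} is devoted to Theorem~\ref{thm.crit}. Theorems~\ref{thm.main} and
\ref{thm.local} are proved in Sections~\ref{sec.main} and \ref{sec.local}, and the
corollaries in Section~\ref{sec.cor}.

\section{Proof of Theorem~\ref{thm.crit}}\label{sec.crit}
Limits are taken along an arbitrary sequence of pairs $(a,\theta)\to0$ with
$\theta\sim2a/\sigma^2$. Constants $c,C>0$ do not depend on $a$ or $\theta$. We abbreviate
$\psi(x)=\psi_a(x)=\pr(M^{(a)}>x)$, $\Psi=\Psi_\theta$, $J=J_\theta$, $\ell=\ell(\theta)$,
and put
$$
b=\ell/3,\qquad r=2\olF/\sigma^2,\qquad R=2\olF^I/\sigma^2,\qquad\wt f(y)=e^{\theta y}f(y).
$$
Then $\int_0^\infty R=\int_0^\infty yr(y)\,dy\le1$, and $yR(y)\to0$ as $y\to\infty$. By
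dominated convergence $J(A/\theta)\to0$ for every fixed $A$, so $\theta\ell\to\infty$. Also
\begin{equation}\label{defK}
\wt\Psi=1+K,\qquad K(x):=\theta\int_{x/3}^x(x-y)\wt R(y)\,dy\le2J(x).
\end{equation}

\subsection{Ladder heights}
The first lemma is standard; see \cite{BF,BG} for uniform renewal theorems. We include
the argument, which is Feller's \cite[Chapter XI]{Fe}.

\begin{lemma}\label{lem.renewal}
Let $G_a$ be probability laws on $[0,\infty)$ with uniformly integrable first moments,
converging weakly to a law $G_0$ with mean $\nu>0$. Let $U_a=\sum_{n\ge0}G_a^{*n}$. For
small $a$ we have $\sup_yU_a[y,y+1]\le C$, and the overshoots over all levels form a tight
family. For every $\varepsilon>0$ there is $L$ such that, for small $a$ and all $y\ge0$,
$$
(1-\varepsilon)y/\nu\le U_a[0,y)\le U_a[0,y]\le(1+\varepsilon)(y+L)/\nu .
$$
If $G_0$ is not concentrated on any $d\mathbb Z$, then $U_a(y+\cdot)$ converges vaguely
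to $\nu^{-1}$ times Lebesgue measure as $a\to0$ and $y\to\infty$.
\end{lemma}
\begin{proof}
The displayed bounds follow from Wald's identity, applied for the upper bound to steps
truncated at $L$. Next, $U_a[y,y+1]\le U_a[0,1]\le C$. Hence an overshoot exceeds $A$ with
probability at most $C\sum_{j\ge0}G_a(A+j,\infty)$, which is uniformly small for large $A$.
Any vague limit point $\Lambda$ of $U_a(y+\cdot)$ satisfies $\Lambda*G_0=\Lambda$ and
$\sup_y\Lambda[y,y+1]<\infty$. By the Choquet--Deny lemma it is a multiple of Lebesgue
measure. The identity $\int_{[0,y]}G_a(y-u,\infty)U_a(du)=1$ and uniform integrability
show that the multiple is $1/\nu$.
\end{proof}

Let $H$ be the defective law of the first strict ascending ladder height of $S^{(a)}$, and
put $T(x)=H(x,\infty)$, $p=1-T(0)$ and $U=\sum_{n\ge0}H^{*n}$. Let $-\chi\le0$ be the first
weak descending ladder height, $H_-$ its law, and $V$ the renewal measure of $\chi$. The
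subscript $0$ refers to $a=0$. We use the following classical facts
\cite[Chapters XII and XVIII]{Fe}. The law of $M^{(a)}$ is $pU$, and $p\,\e\chi=a$. The law
of $X-a$ is $H+H_--H*H_-$ (the Wiener--Hopf identity). The means $\mu$ of $H_0$ and $m$ of
$\chi_0$ satisfy $m\mu=\sigma^2/2$. Finally, by duality, for $x\ge0$,
\begin{equation}\label{dual}
T(x)=\e V[0,X-a-x),\qquad\pr(\chi\ge x)=\e U[0,a-X-x].
\end{equation}

\begin{lemma}\label{lem.ladder}
As $a\to0$, the measures $H$ and $H_-$ converge weakly to their counterparts for $a=0$,
with uniformly integrable first moments, and $p\sim\mu\theta$. For every $\varepsilon>0$
there is $L$ such that, for small $a$ and all $x\ge0$,
\begin{equation}\label{Tbounds}
(1-\varepsilon)\mu R(x+1)\le T(x)\le(1+\varepsilon)\mu\big(R(x)+Lr(x)\big).
\end{equation}
\end{lemma}
\begin{proof}
Almost surely, the two first ladder epochs of $S^{(a)}$ equal those of $S^{(0)}$ for all
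small $a$. This gives the weak convergence, and hence $U[0,y]+V[0,y]\le C(1+y)$. So both
functions in \eqref{dual} are at most $C\,\e[2+|X|;|X|+1\ge x]$, which is integrable in
$x$. This proves uniform integrability, and $p\sim a/m\sim\mu\theta$. For \eqref{Tbounds},
insert the bounds of Lemma~\ref{lem.renewal} for $V$ into \eqref{dual} and use
$1/m=2\mu/\sigma^2$.
\end{proof}
Since $r$ is non-increasing, $R(x+1)\ge R(x)-r(x)$, and $R(x)+Lr(x)\le R(x-L)$ for $x\ge L$.

\subsection{Tilted tails and equation \eqref{Cr}}
\begin{lemma}\label{lem.tilt}
\begin{itemize}
\item[(a)] $y\wt R(y)\le6J(y)$ for $y\ge2/\theta$.
\item[(b)] $\int_A^xy\wt r(y)\,dy\le A\wt R(A)+e\int_A^\infty R+2J(x)$ for $0\le A\le x$.
\item[(c)] $\theta\int_0^\ell y|\wt T(y)-\mu\wt R(y)|\,dy\to0$ and $\int_0^\ell\wt T\to\mu$.
\item[(d)] Let $J(b)\to0$ and fix $s>0$. Then $\wt R$, $\wt r$ and $\wt T$ are $o(1/\ell)$
uniformly on $[b-s,b+s]$, and
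$\lim_{A\to\infty}\limsup\int_{(A,b+s]}ye^{\theta y}H(dy)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), restrict the integral defining $J(y)$ to $[y-1/\theta,y]$. For (b), integration
by parts gives the bound $A\wt R(A)+\int_A^x(1+\theta y)\wt R(y)\,dy$. Now use
$\wt R\le eR$ for $y\le1/\theta$ and $1\le\theta y$ otherwise.

By (b), $\int_0^\ell y\wt r(y)\,dy\le C$. By \eqref{Tbounds},
$|T-\mu R|\le\varepsilon\mu R+C_\varepsilon r$. Together with $J(\ell)=1$ this gives the
first claim in (c). It follows that $\int_{A/\theta}^\ell\wt T\le C/A$, while
$\int_0^{A/\theta}\wt T\to\mu$ by dominated convergence. This gives the second claim.

The first claim in (d) follows from (a) at $y=b-s-1$, because $r(y)+T(y)\le CR(y-1)$. As in
(b), the integral in (d) is at most
$A\wt T(A)+e\int_A^\infty T+2\theta\int_0^{b+s}y\wt T(y)\,dy$. The last term equals
$2\mu J(b)+o(1)$, and $T\le C(R+r)$ takes care of the other two.
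\end{proof}

Define the increasing function
$$
\phi(x)=\theta\int_0^x\wt T(y)\,dy-p .
$$
Integration by parts gives
\begin{equation}\label{phi}
\int_{(0,x]}e^{\theta y}H(dy)=1+\phi(x)-\wt T(x).
\end{equation}

\begin{lemma}\label{lem.cramer}
If $J(b)\to0$, then $\e e^{\theta(X\wedge b-a)}=1+o(a/\ell)$ is equivalent to
$\phi(b)=o(1/\ell)$. If \eqref{A} holds, then \eqref{Cr} has a solution.
\end{lemma}
\begin{proof}
Let $b'=b-a$, $f(y)=e^{\theta(y\wedge b')}$ and $\omega=\e e^{-\theta\chi}$. Then
$\int f\,dH=1+\phi(b')$. The difference $\e f(y-\chi)-\omega f(y)$ vanishes for $y\le b'$
and lies in $[0,(1-\omega)e^{\theta b'}]$ for $y>b'$. Integrating $f$ against the
Wiener--Hopf identity, we therefore get
$$
\phi(b')-\wt T(b')\le\frac{\e f(X-a)-1}{1-\omega}\le\phi(b').
$$
Both bounds equal $\phi(b)+o(1/\ell)$ by Lemma~\ref{lem.tilt}(d), and
$1-\omega\sim m\theta$ by Lemma~\ref{lem.ladder}. The equivalence follows.

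Now assume \eqref{A}. Taylor's formula and dominated convergence give
$\e e^{\theta(X\wedge\theta^{-1})}=1+\sigma^2\theta^2/2+o(\theta^2)$. Raising the
truncation level to $b$ adds
$\theta\int_{1/\theta}^be^{\theta y}\olF(y)\,dy\le C\theta^2\int_{1/\theta}^by\wt r(y)\,dy$,
which is $o(\theta^2)$ by Lemma~\ref{lem.tilt}(b). So the continuous function
$\theta\mapsto\theta^{-1}\log\e e^{\theta(X\wedge\ell(\theta)/3)}$ is equivalent to
$\sigma^2\theta/2$ at zero. It therefore takes each small value $a$ at some point
$\theta_a\sim2a/\sigma^2$.
\end{proof}

\subsection{Expansion in the number of big jumps}
In this subsection we assume that $J(b)\to0$. For $\lambda>0$ put
$e_\lambda(x)=e^{-\lambda x}\mathbf1\{x\ge0\}$ and $r_b=r\mathbf1_{(b,\infty)}$, and define
$$
\cL_\lambda f=r_b*e_\lambda*f,\qquad\pi_n^\lambda=\lambda\cL_\lambda^ne_\lambda,\qquad
\Pi_n^\lambda(x)=\int_x^\infty\pi_n^\lambda(y)\,dy,\quad x\in\mathbb R .
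$$
We omit the superscript when $\lambda=\theta$. Thus
\begin{equation}\label{Pin}
\Pi_n(x)=\theta^{-n}\int\pr(y_1+\dots+y_n+\Gamma_{n+1}>x)\prod_{i=1}^nr_b(y_i)\,dy_i ,
\end{equation}
and \eqref{B} says that $\Pi_2=o(\Psi)$ uniformly on $[0,\infty)$.

Let $\mathcal C_\lambda$ be the cone of right-continuous functions $f$ that vanish on
$(-\infty,0)$ and for which $e^{\lambda x}f(x)$ is non-decreasing on $\mathbb R$. It
contains $e_\lambda$ and is preserved by convolution with finite measures on $[0,\infty)$.

\begin{lemma}\label{lem.absorb}
Let $\lambda=\theta+o(1/\ell)$. For small $\theta$ and all $f\in\mathcal C_\lambda$,
$$
e_\lambda*f\le\ell\,(3f+30\cL_\lambda f).
$$
\end{lemma}
\begin{proof}
We first bound $I:=\ell\int_b^{3\ell}\wt r$ from below. For every $u>0$ we have
$R(x)\le ur(x)+1/u$, so $R\le2\sqrt r$. Hence, for small $\theta$,
$$
\frac1{2\ell}\le\frac{1-J(b)}\ell\le\theta\int_b^\ell\wt R
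\le\int_b^\ell\wt r+\wt R(\ell)\le\int_b^{3\ell}\wt r+2\sqrt{e^{2\theta\ell}r(3\ell)} .
$$
Since $e^{2\theta\ell}r(3\ell)\le\ell^{-1}\int_{2\ell}^{3\ell}\wt r$, we get
$1/2\le I+2\sqrt I$, and so $I\ge1/20$. Consequently
$\int_b^{3\ell}e^{\lambda y}r(y)\,dy\ge1/(30\ell)$ for small $\theta$.

Put $\Phi(x)=e^{\lambda x}(e_\lambda*f)(x)=\int_{-\infty}^xe^{\lambda y}f(y)\,dy$. Then
$\Phi(x)\le3\ell e^{\lambda x}f(x)+\Phi(x-3\ell)$, and
$$
e^{\lambda x}\cL_\lambda f(x)=\int_b^\infty e^{\lambda y}r(y)\Phi(x-y)\,dy
\ge\frac{\Phi(x-3\ell)}{30\ell}.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem.stab}
Let $\lambda$ and $\lambda'$ both equal $\theta+o(1/\ell)$, and fix $0<z<z'$. Then,
uniformly on $\mathbb R$,
$$
\sum_{n\ge0}z^n\pi_n^\lambda\le(1+o(1))\sum_{n\ge0}(z')^n\pi_n^{\lambda'} .
$$
\end{lemma}
\begin{proof}
If $\lambda\ge\lambda'$, use $e_\lambda\le e_{\lambda'}$ and $\lambda\sim\lambda'$.
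Otherwise put $\delta=(\lambda'-\lambda)\ell\to0$, $\cL=\cL_{\lambda'}$ and
$\mathcal Df=(\lambda'-\lambda)e_{\lambda'}*f$. These operators are positive, commute and
preserve $\mathcal C_{\lambda'}$. On this cone $\mathcal D\le3\delta+30\delta\cL$ by
Lemma~\ref{lem.absorb}. Since $e_\lambda=\sum_{j\ge0}\mathcal D^je_{\lambda'}$,
rearranging series of non-negative terms gives
\begin{align*}
\sum_nz^n\cL_\lambda^ne_\lambda=\sum_n(\mathcal D+z\cL)^ne_{\lambda'}
&\le\sum_n\big(3\delta+(z+30\delta)\cL\big)^ne_{\lambda'}\\
&=\frac1{1-3\delta}\sum_n\Big(\frac{z+30\delta}{1-3\delta}\Big)^n\cL^ne_{\lambda'}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem.series}
Assume also that $\phi(b)=o(1/\ell)$. For every $\varepsilon\in(0,1)$, all small $a$ and
all $x\ge0$,
$$
\sum_{n\ge0}(1-\varepsilon)^{n+1}\Pi_n(x)\le\psi(x)\le\sum_{n\ge0}(1+\varepsilon)^{n+1}\Pi_n(x).
$$
\end{lemma}
\begin{proof}
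Fix $s\in\mathbb R$. Let $H_1$ be the restriction of $H$ to $(0,b+s]$, and put
$H_2=H-H_1$ and $U_1=\sum_{j\ge0}H_1^{*j}$. The law of $M^{(a)}$ is
\begin{equation}\label{decomp}
pU=p\sum_{n\ge0}U_1*(H_2*U_1)^{*n}.
\end{equation}
By \eqref{phi} and Lemma~\ref{lem.tilt}(d), $\int e^{\theta y}H_1(dy)=1+o(1/\ell)$. On
$\lambda\ge0$, the derivative of $\int e^{\lambda y}H_1(dy)$ is at least
$\int yH_1(dy)\to\mu$. So there is $\gamma=\theta+o(1/\ell)$ for which
$G(dy)=e^{\gamma y}H_1(dy)$ is a probability law. The laws $G$ converge to $H_0$ and satisfy
the assumptions of Lemma~\ref{lem.renewal}, by Lemma~\ref{lem.tilt}(d).

Put $p_1=p+T(b+s)$, so that $p_1\sim p\sim\mu\gamma$. Then $p_1U_1$ is the law of the final
position of the terminating renewal process with steps $H_1$. The Cram\'er change of
measure gives $p_1U_1(x,\infty)=e^{-\gamma x}\e e^{-\gamma B_x}$ for $x\ge0$, where $B_x$ is
the overshoot over $x$ for steps $G$. The overshoots are tight and $\gamma\to0$, so
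\begin{equation}\label{U1}
U_1(x,\infty)\sim\frac1\mu\int_x^\infty e_\gamma\quad\text{uniformly in }x\in\mathbb R .
\end{equation}

Take $\delta>0$, and let $L$ correspond to $\delta$ in \eqref{Tbounds}. For all real $x$,
\begin{align*}
H_2(x,\infty)&\le(1+\delta)\mu\int_{x-L}^\infty r_b\quad\text{if }s=L,\\
H_2(x,\infty)&\ge(1-\delta)\mu\int_{x+1}^\infty r_b\quad\text{if }s=-1 .
\end{align*}
An inequality between the tails of two finite measures that holds on all of $\mathbb R$
is preserved by convolution. A shift of $x$ by $u$ changes $\int_x^\infty e_\gamma$ by a
factor between $e^{-\gamma|u|}$ and $e^{\gamma|u|}$. So, by \eqref{U1}, for small $a$ and
all $n$ the tail of the $n$th term in \eqref{decomp} is at most
$(1+2\delta)^{n+1}\Pi_n^\gamma$ if $s=L$, and at least $(1-2\delta)^{n+1}\Pi_n^\gamma$ if
$s=-1$. Choose $\delta=\varepsilon/4$, and replace $\gamma$ by $\theta$ using
Lemma~\ref{lem.stab}, integrated over $(x,\infty)$.
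\end{proof}

\begin{lemma}\label{lem.compare}
For $x\ge0$,
$$
-2J(b)\le\wt\Pi_1(x)-K(x)\le6\,\wt\Pi_2(x)^{1/2}.
$$
In particular, uniformly on $[0,\infty)$, we have $\Psi\le(1+o(1))(\Pi_0+\Pi_1)$. The
relations $\Pi_2=o(\Psi)$ and $\Pi_2=o(\Pi_0+\Pi_1)$ are equivalent, and they imply
$\Psi\sim\Pi_0+\Pi_1$.
\end{lemma}
\begin{proof}
By \eqref{Pin}, $\wt\Pi_1(x)=\theta\int_{-\infty}^x(x-y)e^{\theta y}R(y\vee b)\,dy$. The
lower bound follows, since $x-y\le2y$ for $y\ge x/3$. Write $z'=z\wedge(x/3)$ and
$\kappa=\int r_b(z)e^{\theta z'}dz$. Then
$$
\wt\Pi_1(x)-K(x)\le\int r_b(z)\int_{-\infty}^{z'}\theta(x-y)e^{\theta y}\,dy\,dz
\le(x+1/\theta)\kappa .
$$
Now replace $y_i$ by $y_i'$ in \eqref{Pin} with $n=2$, and use
$\pr(\Gamma_3>u)\ge e^{-\theta u}(1+\theta^2u^2/2)$ with $u=x-y_1'-y_2'\ge x/3$. This gives
\begin{equation}\label{Pi2low}
\wt\Pi_2(x)\ge\kappa^2(\theta^{-2}+x^2/18)\ge\kappa^2(x+1/\theta)^2/36 ,
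\end{equation}
which proves the upper bound. The remaining claims follow because $\wt\Pi_0=1$ on
$[0,\infty)$.
\end{proof}

\subsection{Sufficiency}
Assume \eqref{A} and \eqref{B}. By Lemma~\ref{lem.cramer}, \eqref{Cr} has a solution, and
Lemma~\ref{lem.series} applies to every solution $\theta=\theta_a$. By
Lemma~\ref{lem.compare}, $\Pi_2\le\delta(\Pi_0+\Pi_1)$ on $[0,\infty)$ with $\delta\to0$.
This inequality holds on all of $\mathbb R$, because each $\Pi_n$ is constant on
$(-\infty,0]$. Convolving it with $(r_b*e_\theta)^{*n}$ gives
$\Pi_{n+2}\le\delta(\Pi_n+\Pi_{n+1})$. By induction,
$$
\Pi_n\le(2\delta)^{\lfloor n/2\rfloor}(\Pi_0+\Pi_1).
$$
Lemmas~\ref{lem.series} and \ref{lem.compare} now yield $\psi\sim\Pi_0+\Pi_1\sim\Psi$
uniformly on $[0,\infty)$. This is \eqref{U}.

\begin{remark}
Written out, the relation $\psi\sim\Pi_0+\Pi_1$ has the three-term shape found in
\cite{BL,DK}:
$$
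\psi(x)\sim e^{-\theta x}+\frac{\olF^I(x\vee b)}a
+\frac2{\sigma^2}\int_b^{x\vee b}\Big(\frac1\theta+x-y\Big)e^{-\theta(x-y)}\olF(y)\,dy .
$$
The transition takes place between $\ell/3$ and $3\ell$. For $x\le\ell/3$ we have
$K(x)\to0$ by \eqref{defK} and \eqref{A}. For $x\ge3\ell$ we have
$\kappa\ge\theta\int_b^\ell\wt R\ge1/(2\ell)$ in \eqref{Pi2low}, so \eqref{B} forces
$K(x)\to\infty$.
\end{remark}

\subsection{Necessity}
\begin{lemma}\label{lem.nec}
If $\psi\sim\Psi$ uniformly on $[0,\ell]$, then $J(b)\to0$ and $\phi(b)=o(1/\ell)$.
\end{lemma}
\begin{proof}
Put $w=\wt\psi$. On $[0,\ell]$ we have $w=1+K+o(1)$ and $0\le K\le2$. Multiply the renewal
equation $\psi(x)=T(x)+\int_{(0,x]}\psi(x-y)H(dy)$ by $e^{\theta x}$ and integrate. In view
of \eqref{phi}, the result is
$$
\int_0^xw(x-y)\phi(y)\,dy=\int_0^x\big(w(x-y)-1\big)\wt T(y)\,dy .
$$
The strong Markov property gives $\psi(x)\ge\psi(x-y)\psi(y)$. Hence, for
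$0\le y\le x\le\ell$,
$$
1-o(1)\le w(x-y)\le w(x)/w(y)\le1+K(x)+o(1).
$$
Since $\int_0^\ell\wt T\to\mu$, we obtain, uniformly in $x\le\ell$,
\begin{equation}\label{key}
-o(1)\le\int_0^xw(x-y)\phi(y)\,dy\le\mu K(x)+o(1).
\end{equation}

Recall that $\phi$ is increasing and $\phi(0)<0$. The lower bound in \eqref{key} at
$x=\sup\{y\le\ell:\phi(y)\le0\}$ shows that $\int_0^\ell\phi^-=o(1)$. In particular
$b\phi(b)\ge-o(1)$. The upper bound at $x=\ell$ then gives
$\int_0^\ell\phi^+\le\mu K(\ell)+o(1)$. On the other hand, by Lemma~\ref{lem.tilt}(c),
$$
\mu K(\ell)=\theta\int_b^\ell(\ell-y)\wt T(y)\,dy+o(1)=\int_b^\ell\phi(y)\,dy-2b\phi(b)+o(1).
$$
Comparing the last two relations, we get $b\phi(b)\le o(1)$. Thus $\phi(b)=o(1/\ell)$.
Finally,
$$
\mu J(b)+o(1)=\theta\int_0^by\wt T(y)\,dy=\int_0^b\big(\phi(b)-\phi(y)\big)dy
\le b\phi(b)+\int_0^b\phi^-=o(1).\qedhere
$$
\end{proof}

Suppose that \eqref{U} holds for some function $\theta_a>0$. For fixed $x$ we have
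$\psi_a(x)\to1$, whereas $\Psi_\theta(x)\le e^{-\theta x}+R(x/3)/\theta$. Hence
$\theta_a\to0$. Then $\psi_a(1/\theta_a)\to e^{-1}$ by \eqref{defK}, and \eqref{kingman}
gives $\theta_a\sim2a/\sigma^2$. Lemmas~\ref{lem.nec} and \ref{lem.cramer} now show that
$\theta_a$ satisfies \eqref{Cr} and that
\begin{equation}\label{along}
J_{\theta_a}(\ell(\theta_a)/3)\to0 .
\end{equation}

It remains to prove \eqref{A} and \eqref{B} for all $\theta\downarrow0$, although
$\theta_a$ may skip values. For small $\theta$, the sets $\{a:\theta_a<\theta\}$ and
$\{a:\theta_a\ge\theta\}$ both meet the interval $[\sigma^2\theta/8,\sigma^2\theta]$, so
their closures have a common point there. The map $a\mapsto M^{(a)}$ is convex and finite
on $(0,\infty)$, hence continuous. We can therefore choose $a_1\sim a_2$ in this interval
such that $\theta_i:=\theta_{a_i}$ satisfy $\theta_1<\theta\le\theta_2$ and
$$
\pr\big(|M^{(a_1)}-M^{(a_2)}|>1\big)\le\theta e^{-\theta\ell}.
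$$
In particular $\theta\sim2a_2/\sigma^2$. Put $\ell_i=\ell(\theta_i)$, so that
$\ell_2\le\ell\le\ell_1$. At $x=\ell_2/3$, relations \eqref{U}, \eqref{defK} and
\eqref{along} give
$$
e^{-\theta_1x}\sim\psi_{a_1}(x)\le\psi_{a_2}(x-1)+\theta e^{-\theta\ell}
=(1+o(1))e^{-\theta_2x}+o(e^{-\theta_1x}).
$$
Hence $(\theta_2-\theta_1)\ell_2\to0$, and so $J_{\theta_1}(\ell_2)\to1$. Comparison with
\eqref{along} shows that eventually $\ell_1\le3\ell_2$. Therefore $(\theta_2-\theta)\ell\to0$.

It follows that $\psi_{a_2}\sim\Psi_\theta$ on $[0,\ell]$. Also
$\psi_{a_2}\le(1+o(1))\Psi_\theta$ on $[0,\infty)$, because $\theta\le\theta_2\sim\theta$.
Lemma~\ref{lem.nec}, applied to the pairs $(a_2,\theta)$, gives \eqref{A} and
$\phi(b)=o(1/\ell)$. Then, by Lemmas~\ref{lem.series} and \ref{lem.compare},
$$
(1-\varepsilon)^3(\Pi_0+\Pi_1+\Pi_2)\le\psi_{a_2}\le(1+o(1))(\Pi_0+\Pi_1)
$$
for every $\varepsilon\in(0,1)$. So $\Pi_2=o(\Pi_0+\Pi_1)$, which is \eqref{B}. This
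completes the proof of Theorem~\ref{thm.crit}.

\section{Proof of Theorem~\ref{thm.main}}\label{sec.main}
Condition \eqref{C} reads
$$
\iint_{y,z>0,\ y+z>x}(y\wedge z)r(y)r(z)\,dy\,dz\sim2R(x)\int_0^\infty yr(y)\,dy .
$$
For $x\ge2A$, the region $y\wedge z\le A$ contributes
$2\int_0^Ayr(y)R(x-y)\,dy\ge2R(x)\int_0^Ayr(y)\,dy$. Hence there is a function
$\eta(A)\to0$, $A\to\infty$, such that
\begin{equation}\label{UI}
\iint_{y,z>A,\ y+z>x}(y\wedge z)r(y)r(z)\,dy\,dz\le\eta(A)R(x\vee2A),\qquad x\in\mathbb R .
\end{equation}
We deduce \eqref{A} and \eqref{B} from \eqref{UI}.

Let $\varphi(u)=\int_0^{u\wedge\ell}\theta ve^{\theta v}dv$, so that
$\int_0^\infty R\,d\varphi=J(\ell)=1$. Integrating \eqref{UI} with $A=1/\theta$ against
$d\varphi(x)$ gives
$$
\iint_{y,z>1/\theta}(y\wedge z)\varphi(y+z)r(y)r(z)\,dy\,dz\le\eta(1/\theta).
$$
We have $\frac12ue^{\theta u}\le\varphi(u)$ for $2/\theta\le u\le\ell$, and
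$\varphi(u)\le ue^{\theta u}$ for all $u\ge0$. With $y'=y\wedge b$ and $z'=z\wedge b$, the
first bound shows that
$(y\wedge z)\varphi(y+z)\ge\frac12y'z'e^{\theta y'}e^{\theta z'}$ on the domain of
integration. Therefore
$$
J(b)=\int_0^\infty\varphi(y')r(y)\,dy\le J(1/\theta)+\int_{1/\theta}^\infty y'e^{\theta y'}r(y)\,dy
\le J(1/\theta)+\sqrt{2\eta(1/\theta)}\to0 .
$$
This is \eqref{A}.

Next, \eqref{UI} with $A=b$ gives
$\int_x^\infty r_b*r_b\le b^{-1}\eta(b)\int_x^\infty r_b$ for all real $x$. Convolve this
with $\theta e_\theta^{*3}$ and apply Lemma~\ref{lem.absorb} to $f=\pi_1$:
$$
\Pi_2(x)\le\frac{\eta(b)}b\int_x^\infty e_\theta*\pi_1
\le3\eta(b)\big(3\Pi_1(x)+30\Pi_2(x)\big).
$$
Thus $\Pi_2=o(\Pi_1)$, and \eqref{B} follows from Lemma~\ref{lem.compare}.
Theorem~\ref{thm.crit} completes the proof.

\section{Proof of Theorem~\ref{thm.local}}\label{sec.local}
Since \eqref{CL} implies \eqref{C}, the results of Section~\ref{sec.crit} apply with
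$\theta=\theta_a$. We use $H_1$, $H_2$, $U_1$, $\gamma$ and $G$ from the proof of
Lemma~\ref{lem.series}, with $s=0$. Let $U_G(dy)=e^{\gamma y}U_1(dy)$ be the renewal measure
of $G$. Neither $H_0$ nor the law of $\chi_0$ is concentrated on a lattice $d\mathbb Z$.
Otherwise the Wiener--Hopf identity would give $\e e^{2\pi iX/d}=1$.

\subsection{Consequences of \eqref{CL}}
Subtracting $2r(x)\int_0^Ayr(y)\,dy$ from both sides of \eqref{CL}, written in terms of
$r$, we get
$$
\limsup_{x\to\infty}\int_0^Ayr(y)\Big(\frac{r(x-y)}{r(x)}-1\Big)dy\le\int_A^\infty yr(y)\,dy .
$$
Letting $A\to\infty$ shows that $F$ is long-tailed. The same subtraction shows, as in
\eqref{UI}, that $r_b*r_b\le o(1/b)\,r_b$. By Lemma~\ref{lem.absorb}, for
$\lambda\in\{\theta,\gamma\}$ we obtain
$\pi_2^\lambda\le o(1)(3\pi_1^\lambda+30\pi_2^\lambda)$. Hence, uniformly in $n\ge1$,
\begin{equation}\label{locjump}
\pi_{n+1}^\lambda\le o(1)\pi_n^\lambda .
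\end{equation}
Lemma~\ref{lem.stab}, used in both directions, then gives
\begin{equation}\label{locstab}
\pi_0^\gamma+\pi_1^\gamma\sim\pi_0+\pi_1\quad\text{uniformly on }[0,\infty).
\end{equation}

By \eqref{dual}, $H(y,y+1]=\e V[X-a-y-1,X-a-y)$. Long-tailedness gives
$\pr(y<X\le y+A)=o(\olF(y))$ for fixed $A$. So Lemma~\ref{lem.renewal} yields
\begin{equation}\label{Hloc}
H(y,y+1]\sim\olF(y)/m=\mu r(y),\qquad a\to0,\ y\to\infty .
\end{equation}

\subsection{The measure $H_2*U_1$}
Put $\rho(y)=\int_{-\infty}^ye^{\gamma z}r_b(z)\,dz$ and $N(y)=\int_{-\infty}^y\rho$, so
that $\pi_1^\gamma(x)=\gamma e^{-\gamma x}N(x)$. Fix $A>0$. For $y\ge b+2A$, monotonicity of
$r$ gives $\rho(y)\le(1+e^{\gamma A})\rho(y-A)\le3N(y)/A$. For $y\le b+2A$ we have
$\rho(y)=o(1)$ by Lemma~\ref{lem.tilt}(d). Hence $\rho=o(1+N)$ uniformly, and for each
fixed $u$,
\begin{equation}\label{slow}
1+N(y+u)\sim1+N(y)\quad\text{uniformly in }y .
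\end{equation}

Let $Q=H_2*U_1$ and $\wh Q(dy)=e^{\gamma y}Q(dy)$. Summing \eqref{Hloc} over unit intervals
gives
$$
(1-o(1))\mu\rho(y-1)\le\int_{(0,y]}e^{\gamma z}H_2(dz)\le(1+o(1))\mu\rho(y+1).
$$
We convolve with $U_G$ and use the linear bounds of Lemma~\ref{lem.renewal}. For every
$\varepsilon>0$ there is $L$ such that, for small $a$,
$(1-\varepsilon)N(y-1)\le\wh Q[0,y]\le(1+\varepsilon)N(y+L)$. By \eqref{slow}, there is
$\delta\to0$ with
$$
|\wh Q[0,y]-N(y)|\le\delta(1+N(y)),\qquad y\ge0 .
$$
For $f\in\mathcal C_\gamma$, take $y=x-z$ and integrate this inequality over $z\in[0,x]$
against the positive measure $d(e^{\gamma z}f(z))$. This gives
$$
|Q*f-\cL_\gamma f|\le\delta(f+\cL_\gamma f).
$$
Consequently the function $v=\sum_{n\ge0}Q^{*n}*\pi_0^\gamma$ satisfies
$$
(1-\delta)(\pi_0^\gamma+\pi_1^\gamma)\le v\le
\sum_n\big(\delta+(1+\delta)\cL_\gamma\big)^n\pi_0^\gamma
=\frac1{1-\delta}\sum_n\Big(\frac{1+\delta}{1-\delta}\Big)^n\pi_n^\gamma .
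$$
By \eqref{locjump} and \eqref{locstab}, uniformly in $x\ge0$,
\begin{equation}\label{v}
v(x)\sim\gamma e^{-\gamma x}(1+N(x))\sim\pi_0(x)+\pi_1(x).
\end{equation}

\subsection{Completion of the proof}
Let $u(x)=pU_1(x,x+t]$. By \eqref{decomp},
$\pr(M^{(a)}\in(x,x+t])=\sum_n(Q^{*n}*u)(x)$. Apply Lemma~\ref{lem.renewal} to $U_G$ and
recall that $p\sim\mu\gamma$. For each $\varepsilon>0$ there is $A$ such that, for small
$a$ and all real $x$,
$$
|u(x)-t\pi_0^\gamma(x)|\le\varepsilon\pi_0^\gamma(x)+C\gamma e^{-\gamma x}\mathbf1\{-t\le x<A\}.
$$
The last term equals
$C\big(e^{\gamma t}\pi_0^\gamma(x+t)-e^{-\gamma A}\pi_0^\gamma(x-A)\big)$. Convolving with
$\sum_nQ^{*n}$, we get
$$
\big|\pr(M^{(a)}\in(x,x+t])-tv(x)\big|
\le\varepsilon v(x)+C\big(e^{\gamma t}v(x+t)-e^{-\gamma A}v(x-A)\big).
$$
For $x\ge A$ the bracket is $o(v(x))$, by \eqref{v} and \eqref{slow}. Thus, as $a\to0$ and
$x\to\infty$,
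$$
\pr(M^{(a)}\in(x,x+t])\sim t\theta e^{-\theta x}\Big(1+\int_b^{x\vee b}(x-y)\wt r(y)\,dy\Big).
$$

It remains to replace the range of integration by $[x/3,x]$. If $x/3<b$, this adds at most
$2\int_{x/3}^by\wt r(y)\,dy$, which tends to zero by Lemma~\ref{lem.tilt}(b). If
$x/3\ge b$, it removes at most $x\kappa$, where now $\kappa=\int_b^{x/3}\wt r$. In that case
$$
\frac{\kappa^2x^2}{18}\le\frac12\iint_{y,z>b,\ y+z<x}(x-y-z)^2\wt r(y)\wt r(z)\,dy\,dz
=\frac{\wt\pi_2(x)}\theta=o\Big(\frac{\wt\pi_1(x)}\theta\Big).
$$
So $x\kappa=o(1+\wt\pi_1(x)/\theta)$, and the theorem follows.

\section{Proofs of Corollaries~\ref{cor.examples}, \ref{cor.convex} and \ref{cor.counter}}\label{sec.cor}
\begin{proof}[Proof of Corollary~\ref{cor.examples}]
In all three cases $F$ is long-tailed. So it suffices to show that the integral of
$k_x(y)=yr(y)r(x-y)/r(x)$ over $[A,x/2]$ tends to zero as $A\to\infty$, uniformly in $x$.
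In case (i), $k_x(y)\le Cyr(y)$. In case (ii), $k_x(y)\le Cye^{yg'(y)-g(y)}$. Both bounds
are integrable.

In case (iii), finiteness of the variance forces $g\to\infty$. Put $h=g^{1/(1-\beta)}$.
Since $g(x)/x^\beta$ decreases, for $A\le y\le x/2$ we have
$$
g(x)-g(x-y)\le\beta y\frac{g(x-y)}{x-y}\le\beta g(y)\Big(\frac y{x-y}\Big)^{1-\beta}.
$$
If $yh(y)\le x/2$, the right side is at most $1$, and $k_x(y)\le Cyr(y)$. Otherwise
$$
k_x(y)\le Cy^{-1}e^{-(1-\beta)g(y)}\le Cx^{-1}h(y)e^{-(1-\beta)g(y)}.
$$
The integral is therefore at most
$C\int_A^\infty yr(y)\,dy+C\sup_{y\ge A}h(y)e^{-(1-\beta)g(y)}$, which tends to zero.

For the last assertion, let $\theta\sim2a/\sigma^2$ and fix $\delta\in(0,1/2)$.
Monotonicity of $g(x)/x^\beta$ gives $ax(a)\le Ch(1/a)$ and, for large $y$,
$$
\frac{ce^{-g(y)}}{yg(y)}\le\frac y{g(y)}\,r\Big(y+\frac y{g(y)}\Big)\le R(y)\le\frac{Ce^{-g(y)}}y .
$$
It also gives $\delta'>0$ such that $\theta y\le(1-\delta')g(y)$ on $[1/a,(1-\delta)x(a)]$
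and $\theta y\ge(1+\delta')g(y)$ on $[(1+\delta)x(a),\infty)$. Since $ax(a)\to\infty$, we get
$J((1+2\delta)x(a))\to\infty$. Also
$$
J((1-\delta)x(a))\le J(1/a)+Cax(a)e^{-\delta'g(1/a)}\to0 .
$$
Hence $\ell\sim x(a)$. The expectations in the two Cram\'er equations differ by at most
$$
C\olF(1/a)+\theta\int_{1/a}^be^{\theta y}\olF(y)\,dy\le Ca^2e^{-\delta'g(1/a)}=o(a/x(a)).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.convex}]
Let $q$ be non-increasing on $[x_0,\infty)$. It tends to zero because $F$ is heavy-tailed.
Throughout this proof $\theta=q(x)$ and $x\to\infty$.

First, \eqref{Pit} is equivalent to $J(x)\to0$. If $J(x)\to0$, then \eqref{Pit} follows
from Lemma~\ref{lem.tilt}(b). Conversely, $\theta R\le r$ on $[x_0,x]$, so
$J(x)\le J(A)+\int_A^xy\wt r(y)\,dy$ for $A\ge x_0$. Under \eqref{Pit} the right side tends
to $\int_A^\infty yr(y)\,dy$, which is arbitrarily small.

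By Theorem~\ref{thm.main}, \eqref{C} implies \eqref{U}. Assume \eqref{U}, so that \eqref{A}
holds. The function $\wt R$ is non-increasing on $[x_0,x]$. A change of variables gives
$J(u)\le9J(u/3)+J(3x_0)$ for $u\le x$. Taking $u=x\wedge\ell$, we get
$J(x)\wedge1\le9J(b)+o(1)\to0$. This proves \eqref{Pit}.

Finally, assume \eqref{Pit}. We have
$$
\iint_{y,z>0,\ y+z>2x}(y\wedge z)r(y)r(z)\,dy\,dz
=2\int_0^xyr(y)R(2x-y)\,dy+xR(x)^2+\int_x^\infty R^2 .
$$
For $0\le y\le x$ we have $1\le R(2x-y)/R(2x)\le e^{\theta y}$. So the first term is
equivalent to $2R(2x)\int_0^\infty yr(y)\,dy$. The other two add up to at most
$$
2xR(x)^2+R(2x)\int_{2x}^\infty R\le R(2x)\big(2x\wt R(x)+o(1)\big).
$$
By Lemma~\ref{lem.tilt}(a), $x\wt R(x)\le6J(x)+e^2xR(x)\to0$. This proves \eqref{C}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.counter}]
Let $x_1=8$ and $x_{n+1}=x_n\exp(2^{-n-1}x_n)$. Put
$$
\olF(x)=x_{n+1}^{-2}\exp(-2^{-n}x),\qquad x_n\le x\le x_{n+1},
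$$
and place the remaining mass at one negative point so that $\e X=0$. The recursion makes
$\olF$ continuous on $[x_1,\infty)$. There $-\log\olF$ is concave, with slopes $2^{-n}$, so
$F$ is long-tailed. For large $n$ we have $\log x_n\ge2^n$ and $x_{n+1}\ge x_n^2$. Thus
$\olF(x)\le e^{-x/\log x}$ for large $x$, and all moments are finite. The ratio
$\olF^I(x)/\olF(x)=\int_0^\infty\olF(x+u)/\olF(x)\,du$ is non-decreasing on $[x_1,\infty)$,
so Corollary~\ref{cor.convex} applies.

If $y\in[x_n,x_{n+1}]$ and $y\le x/2$, then $\olF(y)\olF(x-y)/\olF(x)\le x_{n+1}^{-2}$. This
bound is integrable in $y$, because $\sum1/x_n<\infty$. Dominated convergence gives
$F\in\mathcal S^*$.

Now take $x=x_{n+1}$. The slopes beyond $x_n$ are at most $2^{-n}$, so
$\olF^I(u)\ge2^n\olF(u)$ for $u\ge x_n$. Also
$\olF^I(x)\le2^{n+1}\olF(x)+\olF^I(x_{n+2})\le2^{n+2}\olF(x)$ for large $n$. Hence
$$
\int_{x_n}^{x/2}y\olF(y)\frac{\olF^I(x-y)}{\olF^I(x)}\,dy
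\ge\frac14\int_{x_n}^{x/2}y\olF(y)e^{2^{-n}y}dy=\frac1{4x^2}\int_{x_n}^{x/2}y\,dy\to\frac1{32}.
$$
This contradicts \eqref{UI} with $A=x_n$. So \eqref{C} fails, and by
Corollary~\ref{cor.convex} no function $\theta_a$ satisfies \eqref{U}.
\end{proof}

\end{document}
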